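\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\As}{\mathcal A}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ys}{\mathcal Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tYs}{\widetilde{\mathcal Y}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title[Ancestral types under arbitrary frequency-dependent selection]{Two counts suffice: ancestral types in the Moran model under arbitrary frequency-dependent selection}
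\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-type Moran model with mutation and arbitrary frequency-dependent selection. For fittest-type-wins selection, Baake, Esercito and Hummel expressed the present and ancestral type distributions through the number of lines in suitably reduced ancestral selection graphs. We remove the restriction on selection by recording one further integer, a quorum. The two integers form Markov chains with explicit rates, which reduce to the known line-counting processes in the fittest-type-wins case. In the diffusion limit with a bounded selection coefficient, we prove that dual chains of this kind exist if and only if the selective drift is one-sided Lipschitz, and that a single count suffices only for fittest-type-wins selection. As an application, we show that genic selection is the most effective fittest-type-wins scheme at a given effective branching rate.
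\end{abstract}
\maketitle

{\footnotesize
\noindent{\slshape\bfseries MSC 2020.} Primary: 60J27, 92D15. Secondary: 60J70, 60J90.

\medskip
\noindent{\slshape\bfseries Keywords.} duality, frequency-dependent selection, Moran model, Wright--Fisher diffusion, ancestral type distribution, recessive selection}

\section{Introduction}

Selection ties the ancestry of an individual to the types of other members of the population. The \emph{ancestral selection graph (ASG)} of Krone and Neuhauser \cite{KN} deals with this by first collecting every line that could matter, and deciding afterwards which one is ancestral. The construction is most useful when the number of lines alone answers the question at hand. This happens under genic selection and, more generally, under the \emph{fittest-type-wins (FTW)} scheme \cite{GS}, where an offspring is unfit precisely when all its potential parents are. The line-counting process is then a (factorial) moment dual of the type-frequency process.

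\smallskip

Other forms of frequency dependence, such as recessive and balancing selection, still have an ASG \cite{Neu}, but its size no longer determines the type of the sample. The main tool here has been \emph{Bernstein duality}, which attaches $n+1$ real coefficients to a graph with $n$ lines. It was introduced for polynomial drifts in \cite{CHS}, and extended to mutation in \cite{CHV}, to Lipschitz drifts by way of Bernoulli factories in \cite{KLS}, and to several types in \cite{Hum}. Koskela and Tough \cite{KT} reach discontinuous drifts in a spatial model by taking limits in the duality formula rather than in the dual process. All these results concern the types at present.

\smallskip

Less is known about the type of an individual's \emph{ancestor}, which may differ from its own because of mutation. In the diffusion limit, the common ancestor type distribution was found by Fearnhead \cite{Fea} for genic selection, and characterised by Taylor \cite{Tay} for frequency-dependent selection through a boundary value problem. A representation by a line-counting process, that of the \emph{pruned lookdown ASG}, was obtained for genic selection in \cite{LKBW,Cor}. Baake, Esercito and Hummel \cite{BEH} extended it to FTW selection, both for finite populations and in the diffusion limit. Their theorem covers nonlinear dominance only when the selection parameters are non-increasing, and it does not cover recessive selection. For the latter, a tree-valued ancestral process is available in the deterministic limit \cite{BCH}.

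\smallskip

We extend the theorem of \cite{BEH} to \emph{every} form of frequency-dependent selection. Instead of asking whether all of $n$ lines are unfit, we ask whether at least $a$ of them are, and we let both $n$ and the \emph{quorum} $a$ evolve backward in time. This gives one Markov chain for the present type and one for the ancestral type (Theorems~\ref{thm:dual} and~\ref{thm:anc}). For each $n$, they have only $n$ states with $n$ lines. In the diffusion limit, we determine exactly when such chains exist (Theorem~\ref{thm:range}). The class includes all Lipschitz drifts and some discontinuous ones. We also show that the second count cannot be dropped outside the FTW class, and we settle a comparison question left open in \cite[Sect.~2.6.2]{BEH}.

\smallskip

Several ingredients have predecessors. Writing a monotone rule as a mixture of threshold rules is the idea behind system signatures in reliability theory \cite{Sam} and threshold voting models for reaction--diffusion equations \cite{AHR}. The link between Siegmund duality \cite{Sie} and the largest site in a sample appears in \cite[Sect.~2.3]{BEH}; we use all order statistics. Chains on pairs of integers also arise as weighted moment duals \cite{BEG,SJR}, where they yield transition functions. For genic selection without mutation, our limiting chain is, up to a shift and a change of time scale, that of \cite{SJR} with parameter $(1,1)$. Like the duality in \cite{BCD}, ours are identities in expectation. Outside the FTW class, we do not claim that the chains are functionals of the ASG.

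\smallskip

Section~\ref{sec:main} states all results. Section~\ref{sec:forward} describes the ancestral type forward in time, and Section~\ref{sec:finite} proves the results for finite populations. Section~\ref{sec:diff} treats the diffusion limit, Section~\ref{sec:range} the range of the dualities, and Section~\ref{sec:comp} the comparison results.

\section{Main results}\label{sec:main}

Write $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $[N]_0=[N]\cup\{0\}$. Our Moran model (MoMo) has $N\ge2$ individuals of types $0$ and $1$. We call type $1$ \emph{unfit}, although selection may favour either type. Every individual mutates at rate $u\ge0$, to type $i$ with probability $\nu_i$, where $\nu_0=1-\nu_1\in(0,1)$. At rate $1$, it is replaced by an offspring of a uniformly chosen individual. Selection acts as follows when $k$ individuals have type $1$:
\begin{itemize}
\item each type-$1$ individual is replaced at rate $\delta(k)$ by an offspring of a uniformly chosen type-$0$ individual;
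\item each type-$0$ individual is replaced at rate $\beta(k)$ by an offspring of a uniformly chosen type-$1$ individual.
\end{itemize}
Here $\delta,\beta\colon[N]_0\to[0,\infty)$ are \emph{arbitrary} functions with $\delta(N)=\beta(0)=0$. We also allow replacements by an offspring of a uniformly chosen individual of the same type, at rates depending on that type and on $k$; they will play no role.

With $\nabla_\pm f(k)=f(k\pm1)-f(k)$, the number $Y_t$ of type-$1$ individuals has generator $\As_Y=\As^{\rm n}+\As^{\rm s}+\As^u$, where
\begin{align*}
\As^{\rm n}f(k)&=\tfrac{k(N-k)}N\,[\nabla_+f(k)+\nabla_-f(k)],\\
\As^{\rm s}f(k)&=(N-k)\beta(k)\nabla_+f(k)+k\delta(k)\nabla_-f(k),\\
\As^uf(k)&=u\nu_1(N-k)\nabla_+f(k)+u\nu_0k\nabla_-f(k).
\end{align*}
Terms with a vanishing prefactor are omitted throughout. The models of \cite{BEH} have $\beta=0$ and, with $y=k/N$,
\[
\delta(k)=\sum_{m\ge1}s_m(1-y^m)\quad\text{(FTW)},\qquad
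\delta(k)=\sum_{m\ge1}\widehat s_m\,y^{m-1}(1-y)\quad\text{(nonlinear dominance, DOM)}.
\]
DOM is of FTW form when $(\widehat s_m)$ is non-increasing. Recessive selection corresponds to $\beta=0$ and $\delta(k)=s(1-y)^2$.

\smallskip

Let $h_r(k)$ be the probability that the ancestor, $r$ time units ago, of a uniformly chosen individual has type $1$, given that the population then contained $k$ type-$1$ individuals. The limit $h_\infty(k)$ describes the \emph{common ancestor}. As in \cite{BEH}, we use an auxiliary chain $\tY$ on $[N]_0$, absorbed in $0$ and $N$, with generator
\begin{equation}\label{eq:tY}
\As_{\tY}f(k)=\As_Yf(k)+u\nu_1\frac{N-k}{k+1}[f(0)-f(k+1)]+u\nu_0\frac k{N-k+1}[f(N)-f(k-1)].
\end{equation}

\subsection{The quorum processes}\label{sec:quorum}

Denote the hypergeometric probabilities by $P^N_n(k,i)=\binom ki\binom{N-k}{n-i}/\binom Nn$. We write the selection rates as
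\begin{equation}\label{eq:rep}
\delta(k)=\sum_{m=1}^N\sum_{\ell=0}^mP^N_m(k,\ell)\,\delta_m(\ell),\qquad
\beta(k)=\sum_{m=1}^N\sum_{\ell=0}^mP^N_m(k,\ell)\,\beta_m(\ell),
\end{equation}
with $\delta_m,\beta_m\ge0$ and $\delta_m(m)=\beta_m(0)=0$, and we put $c_m=\max_\ell\,(\delta_m(\ell)\vee\beta_m(\ell))$. Thus a selective event of \emph{order} $m$ inspects $m$ individuals, drawn without replacement. A representation \eqref{eq:rep} always exists, since one may take $\delta_N=\delta$ and $\beta_N=\beta$. Rules that draw with replacement are put into this form by conditioning on the number of distinct individuals drawn. Any representation may be used below.

\smallskip

A pair $x=(a,b)\in\N^2$ stands for $n=|x|\coloneqq a+b-1$ lines. Either at least $a$ of them have type $1$, or at least $b$ have type $0$, but not both. Let $E_N=\{x\in\N^2:|x|\le N\}$ and
\[
H_x(k)=\sum_{i=a}^nP^N_n(k,i),
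\]
the probability that type $1$ reaches its quorum in a sample of size $n$. We identify all pairs $(0,b)$ with an absorbing state $0$, all pairs $(a,0)$ with an absorbing state $\Delta$, and set $H_0=1$, $H_\Delta=0$. For $b=1$, we get the factorial moment duality function $k^{\underline n}/N^{\underline n}$, where $k^{\underline n}=k(k-1)\cdots(k-n+1)$. For $n=N$, we get Siegmund's function $\mathbf 1\{k\ge a\}$.

\smallskip

To describe selection, fix $x=(a,b)\in E_N$, an order $m$, and $j\in[m]_0$ with $p_{nm}(j)\coloneqq P^N_m(N-n,j)>0$. This is the probability that the event involves $j$ new lines. Put $M=n+j$ and, for $a\le i\le a+j$,
\begin{equation}\label{eq:flux}
\begin{split}
g(i)&=\binom{i-1}{a-1}\binom{M-i}{b-1}\Big/\binom Mn,\\
U(i)&=i\,g(i)\sum_\ell P^n_{m-j}(a,\ell)\,\delta_m(\ell+i-a),\\
D(i)&=(M-i+1)\,g(i)\sum_\ell P^n_{m-j}(a-1,\ell)\,\beta_m(\ell+i-a).
\end{split}
\end{equation}
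These three functions vanish for all other $i$. Finally, let
\[
F(i)=U(i-1)+D(i+1)-U(i)-D(i),\qquad \kappa=\max_{a\le i\le a+j}\frac{-F(i)}{g(i)}.
\]
One may think of the lines as ranked, with the line of rank $a$ as the \emph{pivot}. When the new lines are inserted at random, the pivot gets rank $i$ with probability $g(i)$. Selection then moves it one rank up or down, and $U$ and $D$ are the corresponding probability fluxes.

\begin{definition}\label{def:RL}
The \emph{killed quorum process} $R$ on $E_N\cup\{0,\Delta\}$ and the \emph{pruned quorum process} $L$ on $E_N$ jump from $(a,b)$, with $n=a+b-1$, as follows.
\begin{enumerate}
\item (Coalescence, for $R$ and $L$) To $(a-1,b)$ at rate $n(a-1)/N$, and to $(a,b-1)$ at rate $n(b-1)/N$.
\item (Selection, for $R$ and $L$) For all $m,j$ as above and $i\in[M]$, to $(i,M+1-i)$ at rate $p_{nm}(j)\,[\kappa g(i)+F(i)]$.
\item (Mutation, for $R$) To $(a-1,b)$ at rate $u\nu_1n$, and to $(a,b-1)$ at rate $u\nu_0n$.
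\item (Mutation, for $L$) To $(a-1,b)$ at rate $u\nu_1n(a-1)/a$, and to each $(a,b')$ with $1\le b'<b$ at rate $u\nu_1/a$. Likewise, to $(a,b-1)$ at rate $u\nu_0n(b-1)/b$, and to each $(a',b)$ with $1\le a'<a$ at rate $u\nu_0/b$.
\end{enumerate}
Rates leading to the same state are added.
\end{definition}

The rates in (2) are non-negative by the choice of $\kappa$. Since $\delta_m(m)=\beta_m(0)=0$, we have $U(M)=D(1)=0$, and so $\sum_{i\in[M]}F(i)=0$. Also, $-F\le U+D\le(M+1)c_m\,g$. Consequently,
\begin{equation}\label{eq:ratebound}
\text{events of order $m$ add at most $m$ lines and have total rate at most }(n+m+1)c_m.
\end{equation}

\subsection{Present and ancestral type distributions}

The first theorem gives both dualities. If $u>0$, let $Y_\infty$ have the stationary distribution of $Y$.

\begin{theorem}[Quorum duality]\label{thm:dual}
For all $\delta,\beta$, and all $k\in[N]_0$, $x\in E_N$ and $t\ge0$,
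\[
\E_k[H_x(Y_t)]=\E_x[H_{R_t}(k)]\qquad\text{and}\qquad\E_k[H_x(\tY_t)]=\E_x[H_{L_t}(k)].
\]
If $u>0$, then $\E[H_x(Y_\infty)]=\PP_x(R\text{ is absorbed in }0)$.
\end{theorem}

\begin{theorem}[Representation of the ancestral type distribution]\label{thm:anc}
For all $\delta,\beta$, the chain $L$ converges in distribution to its unique stationary law. Let $L_\infty$ have this law, and let $L_0=(1,1)$. Then
\[
h_r(k)=\E[H_{L_r}(k)],\qquad k\in[N]_0,\quad r\in[0,\infty].
\]
Moreover, $\E\big[|L_\infty|^{1/2}\big]\le1+6N\sum_mmc_m$.
\end{theorem}

The last bound shows that the number of lines stays of order one under weak selection. The next result shows that the two theorems contain \cite[Thms.~2.3, 2.10 and 2.11]{BEH}.

\begin{proposition}\label{prop:FTW}
Under FTW selection, put into the form \eqref{eq:rep} as described above, $R$ and $L$ never jump from a state $(n,1)$ to a pair with $b\ge2$. On the states $(n,1)$, they are the line-counting processes of the killed and the pruned lookdown ASG of \cite{BEH}.
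\end{proposition}

\subsection{Diffusion limit}

Let $\theta\ge0$, let $\sigma\colon[0,1]\to\mathbb R$ be bounded and measurable, and put $v(y)=y(1-y)\sigma(y)$. The Wright--Fisher diffusion $\Ys$ has generator
\[
\As_\Ys f(y)=y(1-y)f''(y)+[\theta\nu_1(1-y)-\theta\nu_0y-v(y)]f'(y).
\]
It exists and is unique in law, by Girsanov's theorem applied to the case $\sigma=0$. The process $\tYs$ follows $\Ys$, but while in $y\in(0,1)$ it also jumps to $0$ at rate $\theta\nu_1(1-y)/y$ and to $1$ at rate $\theta\nu_0y/(1-y)$. It is stopped on reaching $\{0,1\}$. In line with \cite{Tay} and \cite[Cor.~2.20]{BEH}, the ancestral type distribution is given by
\[
\hh_r(y)=\E_y[\tYs_r],\qquad \hh_\infty(y)=\lim_{r\to\infty}\hh_r(y).
\]
Theorem~\ref{thm:diff} and Corollary~\ref{cor:approx} identify $\hh$ as the limit of its finite-population counterparts. The duality function becomes
\[
I_x(y)=\sum_{i=a}^n\binom niy^i(1-y)^{n-i},
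\]
the distribution function of the Beta$(a,b)$ law, with $I_0=1$ and $I_\Delta=0$.

\begin{definition}
A \emph{quorum dual} of $\Ys$ is a Markov chain on $\N^2\cup\{0,\Delta\}$ whose transition function $Q$ is stochastic, has stable states (for every $x$ there is $q(x)<\infty$ with $Q_t(x,x)\ge\ee^{-q(x)t}$ for all $t$), and satisfies
\[
\E_y[I_x(\Ys_t)]=\sum_{x'}Q_t(x,x')I_{x'}(y)\qquad\text{for all }x,y,t.
\]
A quorum dual of $\tYs$ is defined in the same way, with state space $\N^2$.
\end{definition}

\subsubsection{The quorum processes in the diffusion limit}

For $m\in\N$, let $\bar\delta_m,\bar\beta_m\ge0$ be functions on $[m]_0$ with $\bar\delta_m(m)=\bar\beta_m(0)=0$ and joint maximum $\bar c_m$. Assume that
\begin{equation}\label{eq:v}
\sum_mm\bar c_m<\infty,\qquad v(y)=\sum_{m\ge1}\sum_{\ell=0}^m\binom m\ell y^\ell(1-y)^{m-\ell}\,[y\bar\delta_m(\ell)-(1-y)\bar\beta_m(\ell)].
\end{equation}
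The associated $\sigma$ is bounded by $\sum_mm\bar c_m$. A term $sy^{m-1}$ in $\sigma$ is produced by $\bar\delta_m(m-1)=s/m$ if $s>0$, and by $\bar\beta_m(m)=-s$ if $s<0$. So \eqref{eq:v} covers every polynomial $\sigma$, and every DOM function $\sigma(y)=\sum_m\widehat\sigma_my^{m-1}$ with $\widehat\sigma_m\ge0$ summable.

Define $\Rs$ and $\Ls$ as in Definition~\ref{def:RL}, with the following changes. The coalescence rates are $n(a-1)$ and $n(b-1)$, and $u$ is replaced by $\theta$. In the selective transitions, we use $\bar\delta_m,\bar\beta_m$ and keep only $j=m$, with $p_{nm}(m)$ replaced by $1$. Thus $U(i)=i\,g(i)\bar\delta_m(i-a)$ and $D(i)=(M-i+1)g(i)\bar\beta_m(i-a)$.

For a sequence of MoMos, the weak-selection assumption reads
\begin{equation}\label{eq:weak}
Nu^{(N)}\to\theta,\qquad\sum_mm\max_\ell\big(|N\delta^{(N)}_m(\ell)-\bar\delta_m(\ell)|\vee|N\beta^{(N)}_m(\ell)-\bar\beta_m(\ell)|\big)\to0,
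\end{equation}
where $\delta_m^{(N)}=\beta_m^{(N)}=0$ for $m>N$. By dominated convergence, it holds if $u^{(N)}=\theta/N$ and the rules $\bar\delta_m/N$ and $\bar\beta_m/N$ are applied to $m$ draws with replacement.

\begin{theorem}\label{thm:diff}
Assume \eqref{eq:v}.
\begin{enumerate}
\item $\Rs$ and $\Ls$ are non-explosive and are quorum duals of $\Ys$ and $\tYs$, respectively.
\item $\Ls$ converges in distribution to its unique stationary law. With $\Ls_0=(1,1)$,
\[
\hh_r(y)=\E[I_{\Ls_r}(y)],\qquad y\in[0,1],\quad r\in[0,\infty].
\]
If $\theta>0$, then $\Rs$ is absorbed almost surely, and $\Ys_t$ converges in distribution to a limit $\Ys_\infty$ with $\E[I_x(\Ys_\infty)]=\PP_x(\Rs\text{ is absorbed in }0)$.
\item Assume also \eqref{eq:weak}. If $k_N/N\to y$, then $h^{(N)}_{Nr}(k_N)\to\hh_r(y)$ for all $r\in[0,\infty]$. If $\theta>0$, then $Y^{(N)}_\infty/N\to\Ys_\infty$ in distribution.
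\end{enumerate}
\end{theorem}

\subsubsection{The exact range of the dualities}

Assumption \eqref{eq:v} makes the rates explicit, but it is not needed for the existence of a dual.

\begin{theorem}\label{thm:range}
Let $\theta\ge0$ and let $\sigma$ be bounded and measurable. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Ys$ has a quorum dual.
\item[(ii)] $\tYs$ has a quorum dual.
\item[(iii)] For some $\gamma\ge0$, the function $y\mapsto\gamma y-v(y)$ agrees almost everywhere with a non-decreasing function.
\end{enumerate}
In this case, the duals can be chosen such that all assertions of Theorem~\ref{thm:diff}(2) hold.
\end{theorem}

Every Lipschitz $v$ with $v(0)=v(1)=0$ satisfies (iii). So does the discontinuous drift with $\sigma(y)=\operatorname{sgn}(\frac12-y)$, which favours the majority type. The drift of opposite sign has no quorum dual. The chains in Theorem~\ref{thm:range} are obtained by compactness, and we do not give their rates.

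\smallskip

In \cite{BEH}, $\hh_r$ is the generating function of a line count. This characterises FTW selection, even if the count is not required to be Markov.

\begin{proposition}\label{prop:one}
Let $\theta\ge0$ and let $\sigma$ be bounded and measurable. Then $\hh_r$ is a probability generating function for all $r\ge0$ if and only if $v(y)=\sum_{m\ge1}\sigma_my(1-y^m)$ almost everywhere, with $\sigma_m\ge0$ and $\sum_mm\sigma_m<\infty$. For $\sigma(y)=\sum_m\widehat\sigma_my^{m-1}$ with $\widehat\sigma_m\ge0$ summable, this means that $(\widehat\sigma_m)$ is non-increasing.
\end{proposition}

\subsection{Applications}

\subsubsection{Recessive selection and non-monotone dominance}

We spell out the selective transitions of $\Rs$ and $\Ls$ in the two simplest cases that \cite{BEH} excludes. For recessive selection, $v(y)=sy(1-y)^2$, take $\bar\delta_2(0)=s$. At rate $sa$, the chains jump from $(a,b)$ to
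\[
(a+2,b)\ \text{ with probability }\frac{a(a+1)}{(a+b)(a+b+1)},\qquad\text{and to }(a+1,b+1)\text{ otherwise}.
\]
For DOM with $\widehat\sigma_2=s$ as the only non-zero parameter, $v(y)=sy^2(1-y)$, take $\bar\delta_2(1)=s/2$. At rate $s(a+1)/2$, the chains jump to
\[
(a,b+2)\ \text{ with probability }\frac{b(b+1)}{(a+b)(a+b+1)},\qquad\text{and to }(a+2,b)\text{ otherwise}.
\]

\subsubsection{Comparison of selection schemes}

\begin{theorem}\label{thm:comp}
Consider two MoMos with the same $N,u,\nu_0$, and with $\delta\le\delta'$ and $\beta\ge\beta'$. Then $h'_r\le h_r$ for all $r\in[0,\infty]$. If $r>0$, the inequality is strict at every $k\in[N-1]$ with $\delta(k)<\delta'(k)$. If $u>0$, then $Y'_\infty$ is stochastically smaller than $Y_\infty$, and $\E[h'_\infty(Y'_\infty)]\le\E[h_\infty(Y_\infty)]$.
\end{theorem}

The \emph{effective branching rate} of an FTW model is $\sum_mms_m$. Numerical evidence and a heuristic in \cite[Sect.~2.6.2]{BEH} suggest that, when it is fixed, selection weakens as its order grows. The next corollary proves this.

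\begin{corollary}\label{cor:FTW}
Let two FTW models have the same $N,u,\nu_0$ and the same finite effective branching rate. If $\sum_{m\le p}ms_m\le\sum_{m\le p}ms'_m$ for all $p$, then the conclusions of Theorem~\ref{thm:comp} hold. In particular, at a given effective branching rate, genic selection is the unique minimiser of $h_r(k)$ for every $k\in[N-1]$ and $r\in(0,\infty]$. The weak inequalities also hold in the diffusion limit.
\end{corollary}

The comparison also gives a Moran approximation for irregular $\sigma$. It applies to every drift in Theorem~\ref{thm:range}(iii), after a change on a null set.

\begin{corollary}\label{cor:approx}
Let $\sigma$ be bounded and almost everywhere continuous, and let $K>\sup|\sigma|$. Consider the MoMos with $Nu=\theta$, $N\delta(k)=(1-k/N)(K+\sigma(k/N))$ and $N\beta(k)=Kk/N$. If $k_N/N\to y$, then $h^{(N)}_{Nr}(k_N)\to\hh_r(y)$ for all $r<\infty$.
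\end{corollary}

\section{A forward approach to the ancestral type distribution}\label{sec:forward}

The following lemma is known for FTW selection \cite[Cor.~2.12 and Prop.~2.13]{BEH}. The argument via descendants, which goes back to \cite{KHB}, does not depend on the form of selection.

\begin{lemma}\label{lem:forward}
For all $\delta,\beta$, we have $h_t(k)=\E_k[\tY_t]/N$.
\end{lemma}

\begin{proof}
Mark the $k$ initial type-$1$ individuals and all their descendants. Then $f_t(k)\coloneqq Nh_t(k)$ is the expected number of marked individuals at time $t$, and $f_t(0)=0$, $f_t(N)=N$. By symmetry, a given initial individual has on average $f_t(k)/k$ descendants if its type is $1$, and $(N-f_t(k))/(N-k)$ if its type is $0$.

Condition on the first event. After a reproduction, or a mutation that changes no type, the marked individuals are still exactly those of type $1$. After a mutation from $0$ to $1$, they are $k$ of the $k+1$ type-$1$ individuals. After a mutation from $1$ to $0$, they are the $k-1$ type-$1$ individuals and one of the $N-k+1$ others. Hence
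\begin{align*}
\partial_tf_t(k)=(\As^{\rm n}+\As^{\rm s})f_t(k)&+u\nu_1(N-k)\Big[\frac k{k+1}f_t(k+1)-f_t(k)\Big]\\
&+u\nu_0k\Big[f_t(k-1)+\frac{N-f_t(k-1)}{N-k+1}-f_t(k)\Big].
\end{align*}
By \eqref{eq:tY}, the right-hand side is $\As_{\tY}f_t(k)$. Since $f_0(k)=k$, the claim follows.
\end{proof}

\section{Proof of the quorum duality and of associated results}\label{sec:finite}

\subsection{The generator identities}

We abbreviate $P_n=P^N_n$. Exchanging the two types corresponds to the symmetry
\begin{equation}\label{eq:sym}
H_{(a,b)}(k)=1-H_{(b,a)}(N-k).
\end{equation}

\begin{lemma}\label{lem:id}
For $x=(a,b)\in E_N$, $n=|x|$ and $k\in[N]_0$,
\begin{align}
-k\nabla_-H_x(k)&=aP_n(k,a)=n\,[H_{(a,b)}(k)-H_{(a,b-1)}(k)],\label{eq:id1}\\
(N-k)\nabla_+H_x(k)&=bP_n(k,a-1)=n\,[H_{(a-1,b)}(k)-H_{(a,b)}(k)],\label{eq:id2}\\
a\,\frac{N-k}{k+1}H_x(k+1)&=\sum_{b'=1}^{b-1}[H_{(a,b)}(k)-H_{(a,b')}(k)]+bP_n(k,a-1).\label{eq:id3}
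\end{align}
\end{lemma}

\begin{proof}
Draw a sample of size $n$, and change the type of a uniformly chosen type-$1$ member of the population. This destroys the quorum exactly when the sample contains $a$ type-$1$ individuals and one of them is chosen, which has probability $P_n(k,a)\,a/k$. Deleting a uniformly chosen member of the sample instead destroys it with probability $P_n(k,a)\,a/n$. This proves \eqref{eq:id1}, and \eqref{eq:id2} follows by \eqref{eq:sym}.

We prove \eqref{eq:id3} by induction on $b$. For $b=0$, both sides vanish. For $a+b\le N$, put
\[
w=\binom{a+b-1}b\frac{k^{\underline{a-1}}\,(N-k)^{\underline b}}{N^{\underline{a+b}}}.
\]
The difference $H_{(a,b+1)}(k)-H_{(a,b)}(k)$ is the probability that, in sequential sampling, the $a$th type-$1$ individual appears in draw $a+b$. It equals $w(k-a+1)$. The same formula at $k+1$ shows that the left-hand side of \eqref{eq:id3} increases by $aw(N-k-b)$ when $b$ is raised by one. The sum on the right increases by $bw(k-a+1)$. Moreover,
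\[
(b+1)P_{a+b}(k,a-1)=(a+b)\,w\,(N-k-b),\qquad bP_{a+b-1}(k,a-1)=bw\,(N-a-b+1).
\]
So the right-hand side increases by
\[
w\big[b(k-a+1)+(a+b)(N-k-b)-b(N-a-b+1)\big]=aw(N-k-b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The state spaces are finite. It therefore suffices to show that the forward generator acting on $k\mapsto H_x(k)$ agrees with the backward generator acting on $x\mapsto H_x(k)$. This is clear for $x\in\{0,\Delta\}$. For $x=(a,b)\in E_N$, we check it for each mechanism separately.

\smallskip
\emph{Neutral reproduction.} Use \eqref{eq:id1}, \eqref{eq:id2} and the identity $b(k-a+1)P_n(k,a-1)=a(N-k-b+1)P_n(k,a)$ to obtain
\begin{align*}
N\As^{\rm n}H_x(k)&=kbP_n(k,a-1)-(N-k)aP_n(k,a)\\
&=(a-1)bP_n(k,a-1)-(b-1)aP_n(k,a)\\
&=n(a-1)[H_{(a-1,b)}-H_x](k)+n(b-1)[H_{(a,b-1)}-H_x](k).
\end{align*}

\emph{Mutation.} For $Y$ and $R$, the claim is \eqref{eq:id1} and \eqref{eq:id2}. For $\tY$, note that $H_x(0)=0$. By \eqref{eq:id2} and \eqref{eq:id3}, the coefficient of $u\nu_1$ in $\As_{\tY}H_x(k)$ is
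\[
bP_n(k,a-1)-\frac{N-k}{k+1}H_x(k+1)=\frac{n(a-1)}a[H_{(a-1,b)}-H_x](k)+\frac1a\sum_{b'=1}^{b-1}[H_{(a,b')}-H_x](k),
\]
as required. The coefficient of $u\nu_0$ follows by \eqref{eq:sym}.

\smallskip
\emph{Selection.} By additivity, we may assume that only one order $m$ occurs in \eqref{eq:rep}. By \eqref{eq:id1} and \eqref{eq:id2},
\begin{equation}\label{eq:sel0}
\As^{\rm s}H_x(k)=bP_n(k,a-1)\beta(k)-aP_n(k,a)\delta(k).
\end{equation}
Fix $j$, let $M=n+j$, and write $H^M_x$ for $H_x$ in a population of size $M$. The function $H^M_x$ is the distribution function of the $a$th smallest element of a uniform $n$-subset of $[M]$. So $g(i)=H^M_x(i)-H^M_x(i-1)$, and Lemma~\ref{lem:id} with $M$ in place of $N$ gives
\begin{equation}\label{eq:gP}
i\,g(i)=aP^M_n(i,a),\qquad(M-i+1)\,g(i)=bP^M_n(i-1,a-1).
\end{equation}
Put $G_i=H_{(i,M+1-i)}(k)=\sum_{i'\ge i}P_M(k,i')$. Sampling in two stages yields
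\[
H_x(k)=\sum_iP_M(k,i)H^M_x(i)=\sum_ig(i)G_i.
\]
Together with $\sum_iF(i)=0$ and $U(M)=D(1)=0$, this gives
\begin{equation}\label{eq:sel1}
\sum_{i=1}^M[\kappa g(i)+F(i)]\,[G_i-H_x(k)]=\sum_{i=1}^MF(i)G_i=\sum_{i=1}^M\big[D(i)P_M(k,i-1)-U(i)P_M(k,i)\big].
\end{equation}

Let $S$ and $S'$ be independent uniform subsets of the population, of sizes $n$ and $m$, and let $\xi(\cdot)$ count the type-$1$ individuals in a set. Then
\[
P_n(k,a)\delta(k)=\E\big[\mathbf 1\{\xi(S)=a\}\,\delta_m(\xi(S'))\big].
\]
The event $|S'\setminus S|=j$ has probability $p_{nm}(j)$. Given this event, $S\cup S'$ is a uniform $M$-set, $S$ is a uniform $n$-subset of it, and $S\cap S'$ is a uniform $(m-j)$-subset of $S$. If $\xi(S\cup S')=i$ and $\xi(S)=a$, then $\xi(S')=\xi(S\cap S')+i-a$. Hence, by \eqref{eq:flux} and \eqref{eq:gP},
\[
aP_n(k,a)\delta(k)=\sum_jp_{nm}(j)\sum_iP_M(k,i)\,U(i).
\]
The same argument with $\xi(S\cup S')=i-1$ and $\xi(S)=a-1$ gives
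\[
bP_n(k,a-1)\beta(k)=\sum_jp_{nm}(j)\sum_iP_M(k,i-1)\,D(i).
\]
So summing \eqref{eq:sel1} against $p_{nm}(j)$ gives \eqref{eq:sel0}, and both dualities are proved.

\smallskip
If $u>0$, then $R$ can reach $(1,1)$ by coalescence, and $\{0,\Delta\}$ from there. It is therefore absorbed almost surely, and the last claim follows as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FTW}]
Here $\beta_m=0$ and $\delta_m(\ell)=\tilde s_m\mathbf 1\{\ell<m\}$, where $\tilde s_m$ is the rate of FTW events that draw exactly $m$ distinct individuals. Let $x=(n,1)$. For $j=0$, we have $U=0$. For $j\ge1$, we have $U(i)=n\tilde s_m\binom in/\binom Mn$ for $i<M$, and $U(M)=0$. So
\[
F(i)=-n\tilde s_mg(i)\quad(i<M),\qquad F(M)=n\tilde s_m(1-g(M)),\qquad\kappa=n\tilde s_m.
\]
The only selective jump is thus to $(n+j,1)$, at rate $n\sum_m\tilde s_mp_{nm}(j)$. This is the rate at which an FTW event hits one of $n$ lines and involves $j$ new ones.

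Coalescence leads to $(n-1,1)$ at rate $n(n-1)/N$. Mutation takes $R$ to $(n-1,1)$ at rate $u\nu_1n$ and to $\Delta$ at rate $u\nu_0n$. It takes $L$ to $(n-1,1)$ at rate $u\nu_1(n-1)$ and to each $(a',1)$ with $a'<n$ at rate $u\nu_0$. These are the rates in \cite[Props.~2.2 and 2.9]{BEH}.
\end{proof}

\subsection{Long-term behaviour}

The next two lemmas will also be used in the diffusion limit. From now on, we set $|0|=|\Delta|=1$.

\begin{lemma}\label{lem:lyap}
Consider a non-explosive chain on a subset of $\N^2\cup\{0,\Delta\}$ with rates $q(x,x')$ and transition function $Q$. Suppose that, in every state $x$ with $|x|=n$, the number of lines drops by one at rate at least $n(n-1)$, and that
\begin{equation}\label{eq:loss}
\sum_{x'}q(x,x')\big(|x|^{-1/2}-|x'|^{-1/2}\big)^+\le C.
\end{equation}
Then, for all $x$ and $T$,
\begin{equation}\label{eq:tight}
\int_0^T\sum_{x'}Q_t(x,x')\,|x'|^{1/2}\dd t\le2+(2C+1)T.
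\end{equation}
If all jumps that add lines obey \eqref{eq:ratebound}, then \eqref{eq:loss} holds with $C=3\sum_mmc_m$.
\end{lemma}

\begin{proof}
Let $\Gs$ be the generator and $W(x)=|x|^{-1/2}\in(0,1]$. Then
\[
\Gs W(x)\ge\tfrac12n(n-1)n^{-3/2}-C\ge\tfrac12(\sqrt n-1)-C.
\]
Dynkin's formula up to the exit times of finite sets, followed by monotone convergence, gives \eqref{eq:tight}. For the last claim, note that adding at most $m$ lines lowers $W$ by at most $m/(m\vee n)$, while $n+m+1\le3(m\vee n)$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $Q$ be a stochastic transition function with stable states that satisfies \eqref{eq:tight}.
\begin{enumerate}
\item If $(1,1)$ is accessible from every state, then there is a unique stationary law $\pi$. Moreover, $Q_t(x,\cdot)\to\pi$ for all $x$, and $\sum_x\pi(x)|x|^{1/2}\le2C+1$.
\item If $0$ and $\Delta$ are absorbing and $\{0,\Delta\}$ is accessible from every state, then $Q_t(x,\{0,\Delta\})\to1$.
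\end{enumerate}
\end{lemma}

\begin{proof}
We use three standard facts \cite[Ch.~5]{And}. The limits $\pi_x(x')=\lim_{t\to\infty}Q_t(x,x')$ exist and vanish unless $x'$ is recurrent. Recurrent classes are closed. Each of them carries at most one stationary law.

By \eqref{eq:tight}, the time averages of $Q_t(x,\cdot)$ are tight, so $\pi_x$ is a probability measure. By Fatou's lemma, it is stationary and satisfies the moment bound. In case (1), the only recurrent class is that of $(1,1)$. In case (2), the only recurrent states are $0$ and $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anc}]
Since $H_{(1,1)}(k)=k/N$, the formula for $r<\infty$ follows from Lemma~\ref{lem:forward} and Theorem~\ref{thm:dual}. The chain $(L_{Nr})_{r\ge0}$ satisfies the assumptions of Lemma~\ref{lem:lyap} with $C=3N\sum_mmc_m$, and it can reach $(1,1)$ by coalescence. Lemma~\ref{lem:long}(1) gives the remaining claims.
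\end{proof}

\section{Details of the results on the diffusion limit}\label{sec:diff}

For $f\in C^2([0,1])$ and $y\in(0,1)$, put
\[
\As_{\tYs}f(y)=\As_\Ys f(y)+\theta\nu_1\frac{1-y}y[f(0)-f(y)]+\theta\nu_0\frac y{1-y}[f(1)-f(y)],
\]
and let $\As_{\tYs}f(0)=\As_{\tYs}f(1)=0$. This function is bounded. Apply It\^o's formula up to the exit time of $(\varepsilon,1-\varepsilon)$ and let $\varepsilon\downarrow0$. This shows that
\begin{equation}\label{eq:mart}
f(\tYs_t)-\int_0^t\As_{\tYs}f(\tYs_s)\dd s\quad\text{is a martingale}.
\end{equation}
For $f(y)=y$, we have $\As_{\tYs}f=-v$.

\begin{lemma}\label{lem:crit}
Let $q^{\rm s}$ be jump rates on $\N^2$, with finite total rate in each state, such that
\begin{equation}\label{eq:crit}
\sum_{x'}q^{\rm s}(x,x')\,[I_{x'}(y)-I_x(y)]=-v(y)I_x'(y),\qquad x\in\N^2,\ y\in[0,1].
\end{equation}
Add the coalescence and mutation transitions of $\Rs$, respectively $\Ls$. If the resulting chain is non-explosive, then it is a quorum dual of $\Ys$, respectively $\tYs$.
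\end{lemma}

\begin{proof}
We treat $\tYs$; the argument for $\Ys$ is the same. Let $\Gs$ be the generator of the chain. For fixed $x$, the function $H_x(k)$ is a polynomial in $k/N$ of degree $|x|$, whose coefficients converge to those of $I_x$ as $N\to\infty$. So we may let $N\to\infty$ and $k/N\to y$ in the neutral and mutation identities from the proof of Theorem~\ref{thm:dual}. Together with \eqref{eq:crit}, this gives
\[
\As_{\tYs}I_x(y)=\big(\Gs I_\cdot(y)\big)(x),\qquad y\in(0,1).
\]
At $y\in\{0,1\}$, both sides vanish. By \eqref{eq:mart} and Fubini's theorem, $w_t(x)=\E_y[I_x(\tYs_t)]$ is therefore a bounded solution of $\partial_tw_t=\Gs w_t$.

Let $X$ be the chain. Then $(w_{t-s}(X_s))_{s\le t}$ is a local martingale, because $X$ does not explode. It is bounded, hence a martingale, and so $w_t(x)=\E_x[I_{X_t}(y)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
(1) For a single order $m$, let $N\to\infty$ in the selection identity from the proof of Theorem~\ref{thm:dual}, and note that $p_{nm}(m)\to1$. This gives \eqref{eq:crit} for the $m$th summand of \eqref{eq:v}. The bound \eqref{eq:ratebound} holds with $\bar c_m$ in place of $c_m$, so we may sum over $m$.

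Let $B=\sum_mm\bar c_m$. In a state with $n$ lines, the events of order $m\le n$ add lines at mean rate at most $3Bn$, so they cannot cause an explosion. The events of order $m>n$ have total rate at most $3B$, and adding jumps at a bounded rate preserves non-explosion. Now Lemma~\ref{lem:crit} applies.

\smallskip
(2) Lemmas~\ref{lem:lyap} and~\ref{lem:long} give the long-term behaviour of $\Ls$ and $\Rs$. The formula for $\hh_r$ is the duality at $x=(1,1)$. Since $I_{(n,1)}(y)=y^n$, the duality also shows that all moments of $\Ys_t$ converge when $\theta>0$, with limits that do not depend on $\Ys_0$.

\smallskip
(3) Let $q^{(N)}$ and $q$ be the rates of $L^{(N)}$ and $\Ls$. For $j=m$, the quantities $F$ and $\kappa$ are continuous, positively homogeneous functions of $(\delta_m,\beta_m)$ that do not otherwise depend on $N$. The order-$m$ events with $j<m$ have total rate at most $(n+m+1)c_m^{(N)}(1-p_{nm}(m))$. Using \eqref{eq:weak} and \eqref{eq:ratebound} to control large $m$, we obtain
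\[
\sum_{x'\ne x}|Nq^{(N)}(x,x')-q(x,x')|\to0\qquad\text{for every }x.
\]
Up to a fixed time, $\Ls$ stays in a finite set with probability arbitrarily close to one. Coupling the jumps thus shows that $(L^{(N)}_{Nr})_{r\le T}$ converges to $(\Ls_r)_{r\le T}$ in total variation. Since $H_x(k_N)\to I_x(y)$ for each $x$, the claim for $r<\infty$ follows.

The stationary laws of $L^{(N)}$ are tight by Theorem~\ref{thm:anc}. Each limit point is stationary for $\Ls$, by the convergence just proved. Uniqueness of the stationary law gives the claim for $r=\infty$.

The same coupling works for $R^{(N)}$ and $\Rs$. If $\theta>0$, then $\Rs$ is absorbed almost surely, so the absorption probabilities converge. Taking $x=(n,1)$, we see that the moments of $Y^{(N)}_\infty/N$ converge to those of $\Ys_\infty$.
\end{proof}

\section{Proofs related to the range of the dualities}\label{sec:range}

We need two facts about the diffusion with a measurable selection coefficient.

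\begin{lemma}\label{lem:sde}
Let $\sigma$ be bounded and measurable.
\begin{enumerate}
\item For each $t$, there is a constant $C_t$ with the following property. If $\sigma$ is replaced by another bounded measurable function $\sigma^*$, then the laws of $\Ys_t$ and $\tYs_t$ change by at most $C_t\|\sigma-\sigma^*\|_{L^2}$ in total variation.
\item At every Lebesgue point $y\in(0,1)$ of $v$, as $t\downarrow0$,
\[
\frac{\E_y[\Ys_t]-y}t\to\theta\nu_1(1-y)-\theta\nu_0y-v(y),\qquad\frac{\E_y[\tYs_t]-y}t\to-v(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^z_t$ be the local time of $\Ys$ at $z$. The coefficients of $\Ys$ are bounded, so $\E_y|\Ys_t-y|\le C(\sqrt t+t)$. Tanaka's formula then gives $\E_y[\Gamma^z_t]\le C'(\sqrt t+t)$ for all $z$. By the occupation times formula \cite[Ch.~VI]{RY}, for $f\ge0$,
\begin{equation}\label{eq:occ}
\E_y\int_0^tf(\Ys_s)\,2\Ys_s(1-\Ys_s)\dd s\le C'(\sqrt t+t)\int_0^1f(z)\dd z.
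\end{equation}

(1) By Girsanov's theorem, the relative entropy of the path law on $[0,t]$ under $\sigma$ with respect to that under $\sigma^*$ is
\[
\frac14\,\E_y\int_0^t(\sigma-\sigma^*)^2(\Ys_s)\,\Ys_s(1-\Ys_s)\dd s.
\]
Now \eqref{eq:occ} and Pinsker's inequality give the claim for the path of $\Ys$. The process $\tYs$ is obtained from this path by a Markov kernel that does not depend on $\sigma$, so the claim for $\tYs$ follows.

(2) Fix $A>0$, and split $\E_y\int_0^t|v(\Ys_s)-v(y)|\dd s$ according to whether $|\Ys_s-y|\le A\sqrt t$ or not. The first part is $o(t)$, by \eqref{eq:occ} and the Lebesgue point property. The second is at most a constant times $t/A$, by Markov's inequality. So the whole expression is $o(t)$, which gives the first limit. For the second limit, use \eqref{eq:mart} with $f(y)=y$, and note that $\tYs=\Ys$ on $[0,t]$ with probability tending to one.
\end{proof}

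The key step is a construction for polynomial drifts whose bounds do not depend on the degree. Most branching events add two lines. The remaining ones may add many lines, but their rate is only of order $\sqrt n$.

\begin{lemma}\label{lem:poly}
Let $\sigma$ be a polynomial with $|\sigma|\le K$ and $v'\le\gamma$ on $[0,1]$. Then there are rates $q^{\rm s}$ satisfying \eqref{eq:crit} and a constant $C_v$ such that, in a state with $n$ lines, the jumps are of two kinds:
\begin{enumerate}
\item jumps that add two lines, at total rate at most $Kn^{3/2}$;
\item jumps that add at most $C_vn^{3/2}$ lines, at total rate at most $K\sqrt n+\gamma+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x=(a,b)$, and write $\langle f\rangle=\int_0^1fI'_x$ for the mean under the Beta$(a,b)$ law. With $\psi(y)=(a-1)(1-y)-(b-1)y$, we have $y(1-y)I''_x=\psi I'_x$. Therefore
\begin{equation}\label{eq:der}
(vI'_x)'=(v'+\sigma\psi)I'_x,\qquad\text{and so}\qquad\langle v'+\sigma\psi\rangle=0.
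\end{equation}
The mean of $\psi$ is $(a-b)/(a+b)$, and its variance is at most $(n-1)^2/(4(n+2))$. Hence $\langle\psi^2\rangle\le n$. Define
\[
\rho=\frac K2\Big(\sqrt n+\frac{\psi^2}{\sqrt n}\Big),\qquad\phi_1=Kn^{3/2}-\rho,\qquad\phi_2=\rho+\gamma+1-v'-\sigma\psi.
\]
Then $\rho\ge K|\psi|$, so $\phi_2\ge1$ on $[0,1]$. Also,
\begin{equation}\label{eq:means}
\langle\phi_1\rangle\le Kn^{3/2},\qquad\langle\phi_2\rangle=\langle\rho\rangle+\gamma+1\le K\sqrt n+\gamma+1.
\end{equation}

Next, we write $\phi_1$ and $\phi_2$ as non-negative combinations of the functions $y^i(1-y)^j$. The Bernstein coefficients of $\psi^2$ in degree $2$ are $(a-1)^2$, $-(a-1)(b-1)$ and $(b-1)^2$, all at most $n^2$. So those of $\phi_1$ are non-negative.

For $\phi_2$, consider any polynomial $\phi(y)=\sum_{e\le d}\alpha_ey^e$. Its Bernstein coefficients in degree $M\ge d$ are $\sum_e\alpha_e\,i^{\underline e}/M^{\underline e}$, for $i\in[M]_0$. Coupling sampling with and without replacement shows that $|i^{\underline e}/M^{\underline e}-(i/M)^e|\le e^2/M$. Thus, if $\phi\ge1$ on $[0,1]$, these coefficients are non-negative as soon as $M\ge d^2\sum_e|\alpha_e|$. For $\phi_2$, we have $d\le2\vee\deg v$, and $\sum_e|\alpha_e|$ is $O(n^{3/2})$ uniformly in $x$. So some $M\le C_vn^{3/2}$ will do.

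For each term $w\,y^i(1-y)^j$ in the two expansions, let the chain jump to $(a+i,b+j)$ at rate $w\,\langle y^i(1-y)^j\rangle$. The rate bounds in (1) and (2) are then \eqref{eq:means}. Since
\[
\langle y^i(1-y)^j\rangle\,I'_{(a+i,b+j)}(y)=y^i(1-y)^jI'_x(y),
\]
we get from \eqref{eq:der} that
\[
\sum_{x'}q^{\rm s}(x,x')\,[I'_{x'}-I'_x]=\big(\phi_1+\phi_2-\langle\phi_1+\phi_2\rangle\big)I'_x=-(vI'_x)'.
\]
Integrating from $0$ to $y$ gives \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
\emph{Necessity of (iii).} Let $Q$ be a quorum dual of $\tYs$, and put $q=q((1,1))$. All $I_x$ are non-decreasing, and $I_{(1,1)}(y)=y$. So $y\mapsto\E_y[\tYs_t]-\ee^{-qt}y$ is non-decreasing. Divide by $t$ and let $t\downarrow0$. By Lemma~\ref{lem:sde}(2), the function $qy-v(y)$ is non-decreasing on a set of full measure, which is (iii). For a quorum dual of $\Ys$, the limit differs only by an affine function, so (iii) follows again.

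\smallskip
\emph{Sufficiency: polynomial approximation.} Assume (iii), and let $K=\sup|\sigma|$. By Lemma~\ref{lem:sde}(1), we may change $\sigma$ on a null set. So we may assume that $\gamma y-v(y)$ is right-continuous and non-decreasing on $(0,1)$. The bound $|v(y)|\le Ky(1-y)$ is preserved, and hence monotonicity extends to $[0,1]$.

Let $v_p$ be the Bernstein polynomial of $v$ of degree $p$. Then $v'_p\le\gamma$ and $|v_p(y)|\le Ky(1-y)$. Moreover, $v_p\to v$ at all continuity points of $v$. Thus $\sigma_p(y)=v_p(y)/(y(1-y))$ is a polynomial with $|\sigma_p|\le K$, and $\sigma_p\to\sigma$ in $L^2$.

Take the rates of Lemma~\ref{lem:poly} for $\sigma_p$, and add the coalescence and mutation transitions of $\Ls$. (For $\Ys$, use those of $\Rs$; the argument is the same.) The generator of this chain, applied to $\log|x|$, is at most
\[
-(n-1)+2K\sqrt n+(K\sqrt n+\gamma+1)\log(1+C_{v_p}\sqrt n).
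\]
This is bounded above in $n$, so the chain does not explode. By Lemma~\ref{lem:crit}, it is a quorum dual for $\sigma_p$. Let $Q^p$ be its transition function. Two bounds hold \emph{uniformly in $p$}. First, the total jump rate in $x$ is at most
\[
q(x)\coloneqq n(n-1)+\theta n+Kn^{3/2}+K\sqrt n+\gamma+1.
\]
Second, \eqref{eq:loss} holds with $C=2K+\gamma+1$, since adding two lines lowers $|x|^{-1/2}$ by at most $n^{-3/2}$, and any jump lowers it by at most $n^{-1/2}$. Hence \eqref{eq:tight} holds uniformly in $p$.

\smallskip
\emph{Sufficiency: passage to the limit.} For every set $A$ of states,
\[
|Q^p_{t+h}(x,A)-Q^p_t(x,A)|\le1-Q^p_h(x,x)\le q(x)h.
\]
By the Arzel\`a--Ascoli theorem and a diagonal argument, $Q^p_t(x,x')$ converges along a subsequence to a limit $Q_t(x,x')$, for all $t,x,x'$. For $A_J=\{x':|x'|>J\}$ and $h>0$, the last display and \eqref{eq:tight} give
\[
Q^p_t(x,A_J)\le q(x)h+\frac1h\int_t^{t+h}Q^p_s(x,A_J)\dd s\le q(x)h+\frac{2+(2C+1)(t+h)}{h\sqrt J}.
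\]
Choosing first $h$ small and then $J$ large shows that the laws $Q^p_t(x,\cdot)$ are tight. So they converge in total variation along the subsequence. It follows that $Q$ is a stochastic transition function with $Q_t(x,x)\ge\ee^{-q(x)t}$. By Lemma~\ref{lem:sde}(1), the duality relation passes to the limit. This proves (i) and (ii).

\smallskip
\emph{Long-term behaviour.} By Fatou's lemma, $Q$ satisfies \eqref{eq:tight}. The probability of moving from $x$ to $(1,1)$ by coalescence within unit time is bounded below uniformly in $p$. The same holds for then moving to $\{0,\Delta\}$, if $\theta>0$ and we are constructing the dual of $\Ys$. So Lemma~\ref{lem:long} applies, and the assertions of Theorem~\ref{thm:diff}(2) follow as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
If $v$ is of FTW form, take $\bar\delta_m(\ell)=\sigma_m\mathbf 1\{\ell<m\}$ and $\bar\beta_m=0$. By the computation for Proposition~\ref{prop:FTW}, $\Ls$ stays in the states $(n,1)$. Theorem~\ref{thm:diff} then shows that $\hh_r$ is a generating function.

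Conversely, suppose that each $\hh_r$ is a probability generating function. Since $\hh_r(0)=0$, there are $w_m(r)\ge0$ with
\[
\frac{y-\hh_r(y)}r=\sum_{m\ge1}w_m(r)\,y(1-y^m).
\]
By Lemma~\ref{lem:sde}(2), the left-hand side tends to $v(y)$ almost everywhere as $r\downarrow0$. Evaluating at one such point shows that $\sum_mw_m(r)$ stays bounded. Along a subsequence, $w(r)$ therefore converges weakly to a finite measure $(\sigma_m)$ on the compact space $\N\cup\{\infty\}$. Hence
\[
\sigma(y)=\frac{\sigma_\infty}{1-y}+\sum_{m\in\N}\sigma_m(1+y+\dots+y^{m-1})\qquad\text{almost everywhere}.
\]
As $\sigma$ is bounded near $1$, we get $\sigma_\infty=0$ and $\sum_mm\sigma_m<\infty$. In the DOM case, the display says that $\widehat\sigma_m=\sum_{i\ge m}\sigma_i$. A non-negative summable sequence has this form exactly when it is non-increasing.
\end{proof}

\section{Proofs of the comparison results}\label{sec:comp}

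\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The two forward generators differ by
\[
\mathcal Bf(k)=k(\delta'-\delta)(k)\,\nabla_-f(k)+(N-k)(\beta'-\beta)(k)\,\nabla_+f(k),
\]
both for $Y$ and for $\tY$. We have $\mathcal Bf\le0$ whenever $f$ is non-decreasing. By Theorem~\ref{thm:anc}, $h_t$ is non-decreasing. More precisely, $h_t(k)-h_t(k-1)\ge\varepsilon/N$, where $\varepsilon=\inf_t\PP_{(1,1)}(L_t=(1,1))>0$. Lemma~\ref{lem:forward} and Duhamel's formula give
\[
h_r(k)-h'_r(k)=-\int_0^r\E_k\big[\mathcal Bh_{r-t}(\tY'_t)\big]\dd t\ge\frac{\varepsilon k}N\,(\delta'-\delta)(k)\int_0^r\PP_k(\tY'_t=k)\dd t.
\]
This proves the weak and the strict inequality for $r<\infty$. Letting $r\to\infty$ proves them for $r=\infty$.

By Theorem~\ref{thm:dual}, $k\mapsto\E_k[H_x(Y_t)]$ is non-decreasing too. The same argument then gives $\E_k[H_x(Y'_t)]\le\E_k[H_x(Y_t)]$. Taking $|x|=N$ and $t\to\infty$ yields the stochastic order. Finally,
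\[
\E[h'_\infty(Y'_\infty)]\le\E[h_\infty(Y'_\infty)]\le\E[h_\infty(Y_\infty)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FTW}]
With $y=k/N$, we have $\delta(k)=\sum_m(ms_m)\,(1-y^m)/m$. For $y\in(0,1)$, the factor $(1-y^m)/m$ is strictly decreasing in $m$. Summation by parts gives $\delta\le\delta'$, with strict inequality on $[N-1]$ unless $(s_m)=(s'_m)$. So Theorem~\ref{thm:comp} applies. Genic selection satisfies the assumption on $(s'_m)$ for every $(s_m)$ with the same effective branching rate.

For the diffusion limit, take $s_m=\sigma_m/N$, $s_m'=\sigma_m'/N$ and $u=\theta/N$, and apply Theorem~\ref{thm:diff}(3). The convergence of $h^{(N)}_\infty(k_N)$ holds along every sequence with $k_N/N\to y$. For $\theta>0$, it therefore also gives $\E[h^{(N)}_\infty(Y^{(N)}_\infty)]\to\E[\hh_\infty(\Ys_\infty)]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
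The function $\sigma$ is Riemann integrable. So there are polynomials $\sigma_-$ and $\sigma_+$ with $-K<\sigma_-\le\sigma\le\sigma_+$ on $[0,1]$ and $\|\sigma_+-\sigma_-\|_{L^2}$ arbitrarily small. As in the proof of Lemma~\ref{lem:poly}, the strictly positive polynomials $K+\sigma_\pm$ have non-negative Bernstein coefficients in some degree. The MoMos built from $\sigma_\pm$ are thus given by finitely many rules that draw with replacement, and Theorem~\ref{thm:diff}(3) applies to them.

By Theorem~\ref{thm:comp}, $h^{(N)}_{Nr}(k_N)$ lies between its values in these two models. By Lemma~\ref{lem:sde}(1), both limits are within $C_r\|\sigma_+-\sigma_-\|_{L^2}$ of $\hh_r(y)$.
\end{proof}

\end{document}
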